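\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
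\newcommand{\Dcr}{D_{\mathrm{cris}}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\unr}{unr}\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{A converse to $p$-adic functoriality for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $n\geq 3$. We study analytic maps from a deformation space of $n$-dimensional $p$-adic Galois representations to one of arbitrary rank, which preserve crystalline points and the branches of the infinite fern, and are affine on weights. Under genericity conditions at one point, we show that such a map is built at $p$ from algebraic representations of $\GL_n$, twists and changes of Hodge-Tate weights. No relation between the Frobenius eigenvalues on the two sides is assumed. The homomorphism of dual groups is constructed from the tangent map.
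\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The principle of $p$-adic functoriality predicts that a homomorphism of dual groups transfers $p$-adic families of automorphic forms, and so gives a morphism of eigenvarieties. Since Chenevier's $p$-adic Jacquet-Langlands correspondence \cite{Ch1}, many such morphisms have been constructed (\cite{Wh}, \cite{Lu}, \cite{Ha}, \cite{JN}). In all these constructions the homomorphism is given in advance. The converse problem asks whether it must exist: is every $p$-adic transfer functorial?

An eigenvariety is a polydisc near a general point, so it admits many uninteresting local maps. A functorial transfer has a further property: it comes from a map of Galois deformation spaces. In such a space the $n!$ refinements of a classical point give $n!$ branches of the eigenvariety through one point. These branches form the infinite fern of Gouv\^ea-Mazur and Chenevier (\cite{GM}, \cite{Ch2}). The problem is thus to classify the maps that respect the fern. In this paper we solve it at the prime $p$, for $n\geq 3$ and a target of any rank, under genericity conditions at one point.

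Let $E$ be a finite extension of $\Q_p$ and $X$ a connected smooth rigid space over $E$. By a point we mean an $E$-point. Let $\rho$ be a family of $n$-dimensional representations of $\Gal_{\Q_p}$ on $X$. We call $x\in X$ \emph{benign} if:
\begin{itemize}
\item[(B1)] $\rho_x$ is crystalline with Hodge-Tate weights $h=(h_1>\dots>h_n)$, its Frobenius eigenvalues $\varphi_i$ lie in $E$ and satisfy $\varphi_i/\varphi_j\neq 1,p$ for $i\neq j$, and all its refinements are non-critical;
\item[(B2)] the map $T_xX\to H^1(\ad\rho_x)/H^1_g(\ad\rho_x)$ is surjective.
\end{itemize}
Condition (B2) holds for local deformation spaces, and also for the global ones attached to unitary groups (\S~\ref{Sglobal}). For a benign $x$ and $w\in S_n$ there is a smooth germ $X_{x,w}\subset X$, the \emph{branch}, on which $\rho$ has a triangulation extending the refinement $w$. We write $\wt\delta: X_{x,w}\to\mathbb A^n$ for the weight of its parameter.

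Let $V$ be a second family on $X$, of rank $m$. One should think of the pull-back of a universal family by a map $X\to X'$. Fix $\lambda_1,\dots,\lambda_m\in\Z^n$ and $c_1,\dots,c_m\in \Z$, and call $h\in \Z^n$ \emph{regular} if $|\la\lambda_i-\lambda_j,h\ra|>|c_i-c_j|$ whenever $\lambda_i\neq\lambda_j$. We call $V$ a \emph{transfer} of $\rho$ of type $(\lambda_j,c_j)$ if:
\begin{itemize}
\item[(T1)] $V_y$ is crystalline whenever $\rho_y$ is crystalline with distinct Hodge-Tate weights;
\item[(T2)] for every benign $x$ of regular weight $h$ and every $w$, the restriction of $V$ to $X_{x,w}$ has a triangulation whose parameters have weights $\la\lambda_j,\wt\delta\ra+c_j$, listed so that $\la\lambda_j,h\ra$ is non-increasing.
\end{itemize}
In other words, crystalline points go to crystalline points, branches go to non-critical branches, and the map on weights is affine. For an algebraic representation $r$ of $\GL_n$, the family $r(\rho)$ is a transfer, with $\lambda_j$ the weights of $r$ and $c_j=0$. The definition prescribes neither the Frobenius eigenvalues of $V$ nor their slopes, and it imposes no symmetry on the $\lambda_j$.

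Put $N=1+\max\|\lambda_i-\lambda_j\|_1$. We call a benign point $x$ \emph{general} if:
\begin{itemize}
\item[(G1)] $h$ is regular, and the ratios $\varphi_i/\varphi_j$ for $i\neq j$ are pairwise distinct;
\item[(G2)] no ratio of two Frobenius eigenvalues of $V_x$ equals $p^e(\varphi_i/\varphi_j)^a$ with $1\leq e\leq N$ and $0\leq a\leq N$;
\item[(G3)] for each $w$, the Frobenius eigenvalues $\alpha_j$ of $V_x$, ordered by the triangulation in (T2), satisfy $\alpha_i\neq\alpha_j$ whenever $\lambda_i\neq\lambda_j$.
\end{itemize}
Condition (G2) follows from purity of $\rho_x$ and $V_x$. Condition (G3) holds if the Frobenius eigenvalues of $V_x$ are distinct.

Composing the Kodaira-Spencer map with the dual exponential gives linear maps
\[
\nu_\rho:T_xX\longrightarrow \End \Dcr(\rho_x),\qquad \nu_V:T_xX\longrightarrow\End \Dcr(V_x).
\]
The image of $\nu_\rho$ is the Borel subalgebra $\fb$ that stabilizes the Hodge flag. We call $V$ \emph{primitive} at $x$ if no proper non-zero subspace of $\Dcr(V_x)$ is stable under both $\varphi$ and $\nu_V(T_xX)$. This is irreducibility to first order. Finally, a filtered $\varphi$-module is a \emph{change of weights} of a twist of $r(\rho_x)$ if its underlying space is $r(\Dcr(\rho_x))$, its Frobenius is $u\,r(\varphi)$ for some $u\in E^\times$, and its filtration is $\fb$-stable and has among its steps all those of the Hodge filtration of $r(\rho_x)$.

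\begin{theorem}\label{Tmain}
Let $n\geq 3$, and let $V$ be a transfer of $\rho$ which is primitive at a general point $x$. There are an irreducible algebraic representation $r:\GL_n\to\GL_m$ and $\mu\in\Z^n$ with the following properties.

(1) The $\lambda_j-\mu$ are the weights of $r$.

(2) For $y$ in a Zariski dense set of benign points containing $x$, $\Dcr(V_y)$ is a change of weights of a twist of $r(\rho_y)$.

(3) If all $c_j$ vanish, there are a finite \'etale cover of $X$ and a family of characters $\eta$ on it such that $\tr V=\eta\cdot\tr r(\rho)$.
\end{theorem}

Without primitivity we have the following structure theorem. For $b\in\fb$, let $\bar b\in E^n$ be the tuple of its eigenvalues on the graded pieces of the Hodge flag.

\begin{theorem}\label{Tstructure}
Let $n\geq3$, let $V$ be a transfer of $\rho$, and let $x$ be general. Then $\Dcr(V_x)$ has a filtration, stable under $\varphi$ and $\nu_V(T_xX)$, with the following property. Each graded piece is a change of weights of a twist of $r(\rho_x)$ for some irreducible algebraic $r$, and on it
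\[
\nu_V=dr\circ\nu_\rho+\la\mu,\bar\nu_\rho\ra\qquad\text{for some }\mu\in\Z^n.
\]
If all $c_j$ vanish, the piece is the twist of $\Dcr(r(\rho_x))$ by a filtered $\varphi$-module of rank one.
\end{theorem}

\begin{corollary}\label{Cmain}
Let $n\geq 3$, let $V$ be a transfer of $\rho$, and let $x$ be general.

(1) If $V$ is primitive at $x$ and the Frobenius eigenvalues of $V_x$ are distinct, then $r$ is a symmetric or an exterior power, up to duality and twist.

(2) If $m=n$ and $\lambda_j=d\epsilon_j$, with $(\epsilon_j)$ the standard basis and $d\geq2$, then $V$ is not primitive at $x$. Thus no primitive transfer has the weights of an Adams operation.

(3) If $m\geq2$ and $x$ is benign for $V$ as well, then $V$ is primitive at $x$, $m=n$, and $r$ is a twist of the standard representation or of its dual.
\end{corollary}

\begin{remark}
(1) The vector $\mu$ is needed. Near $x$ each Sen weight of $\rho$ is an analytic function, and a family of characters with that weight is a transfer. For changes of weights in families see \cite{Wu}, \cite{Wa}.

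(2) We know of no earlier result that produces the homomorphism $r$ from a map of deformation spaces. Conti \cite{Co} studies the compatibility of triangulations with a given homomorphism. Chenevier \cite{Ch2} proved that the tangent spaces of the branches span (see also \cite{HMS}), and Ding \cite{Di} proved that the linear relations among them determine the Hodge filtration. We use these relations in \S~\ref{Sroot}. The description of the tangent spaces by endomorphisms of $\Dcr$ is that of \cite{BHS2} and \cite{BD}.

(3) The conclusions concern the representations at $p$ only. We do not treat $n=2$, or $p$-adic fields other than $\Q_p$.
\end{remark}

We now discuss the proof, taking $n=3$ for simplicity. For $I\subset\{1,2,3\}$, let $p_I\in\fb$ be the projector onto the corresponding sum of Frobenius eigenlines, along the Hodge filtration. These projectors are the directions of the branches, and they satisfy a relation
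\[
\omega_1(p_{1}+p_{23})+\omega_2(p_2+p_{13})+\omega_3(p_3+p_{12})=0
\]
whose coefficients depend on the Hodge flag. We have $\nu_V=\Phi\circ\nu_\rho$ for a linear map $\Phi$ on $\fb$, and $\Phi(p_I)$ commutes with $\Phi(p_J)$ for $I\subset J$. Together with the relation, this forces $\Phi$ to send a root vector to a sum of vectors whose weights are multiples $a\geq1$ of that root (Proposition \ref{Proot}).

Linear algebra at one point does not show that $a=1$, and it says nothing about Frobenius. For this we move along a curve in a branch on which one gap between the weights grows by $k$. By Perrin-Riou's reciprocity law, the lowest part of $\Phi$ is, up to a scalar, analytic in $k$ and rational in $p^k$. As $p^k$ is transcendental over the analytic functions of $k$, we may treat it as a free variable and take residues at the poles of the Euler factors. Since $n\geq3$, two roots give different poles while a Levi subalgebra links them, so the residues vanish. This gives $a=1$ and the compatibility with Frobenius at once (Proposition \ref{Pdepth}). The components of $\Phi$ under Frobenius then satisfy the Steinberg relations, and they define $r$.

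\section{Hodge flags and commuting projectors}

\subsection{Notation and preliminaries}\label{Slin}
Let $[i]=\{1,\dots,i\}$ and $\varpi_i=\epsilon_1+\dots+\epsilon_i$. Let $D$ be an $E$-vector space with basis $e_1,\dots,e_n$, and for $I\subset[n]$ let $D_I$ be the span of the $e_i$, $i\in I$. Fix a complete flag $D=H^0\supset\dots\supset H^n=0$ \emph{in general position}: $D=D_I\oplus H^{|I|}$ for all $I$. The flags induced on the subquotients $D_K/D_J$ are then in general position too.

Let $\fg=\End D$, and let $e_{lj}\in\fg$ be the matrix unit sending $e_j$ to $e_l$. We write $b=\sum b_{lj}e_{lj}$. Let $\fb$ be the stabilizer of the flag, and $\fn$ the kernel of $\fb\to E^n$, $b\mapsto\bar b$, where $\bar b_i$ is the eigenvalue of $b$ on $H^{i-1}/H^i$. Let $p_I\in\fb$ be the projector onto $D_I$ along $H^{|I|}$, so that $\bar p_I=\varpi_{|I|}$. For $w\in S_n$, let $\ft_w$ be the span of the $p_{w[i]}$. It is the stabilizer in $\fb$ of the flag $(D_{w[i]})_i$, and we identify it with $E^n$ by $s\mapsto \bar s$.

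Let $\fp_I\subset\fg$ be the stabilizer of $D_I$. Then $\fb=\fl_I\oplus\fu_I$, where $\fl_I=\fb\cap\fp_I$ and $\fu_I$ are the eigenspaces of $\ad p_I$ for $0$ and $-1$. We identify $\fu_I$ with $\fg/\fp_I=\Hom(D_I,D/D_I)$.

\begin{lemma}\label{Llin}
(1) For $J\subset K$, the elements $p_I-p_J$ with $J\subset I\subset K$ span $(p_K-p_J)\fb(p_K-p_J)$. In particular the $p_I$ span $\fb$, and $\fl_I$ is the sum of the $\ft_w$ that contain $p_I$.

(2) If $l\in I$ and $j\notin I$, then $(p_I)_{lj}\neq0$.

(3) If $j\in I$ and $l\notin I$, then $e_{lj}$ generates the $\fl_I$-module $\fg/\fp_I$.
\end{lemma}
\begin{proof}
(1) Passing to $D_K/D_J$, it suffices to show that the $p_I$ span $\fb$. The $p_{\{i\}}$ span the endomorphisms that kill $H^1$. The $p_I-p_{\{1\}}$ with $1\in I$ restrict to the projectors of $H^1\cong D/D_{\{1\}}$, and we conclude by induction.

(2) Otherwise the non-zero vector $e_j-p_Ie_j\in H^{|I|}$ would lie in $D_{(I\cup\{j\})\setminus\{l\}}$.

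(3) The algebra $\fl_I$ is the product of the stabilizers of the induced flags on $D_I$ and $D/D_I$. By general position, $e_j^*$ is non-zero on the line of the first flag, and $e_l$ is outside the hyperplane of the second. So they generate $D_I^*$ and $D/D_I$ respectively.
\end{proof}

\subsection{Weights of root vectors}\label{Sroot}
Fix a strictly decreasing $h\in\Z^n$ and a finite set $\Lambda\subset\Z^n$ on which $\la-,h\ra$ is injective. Let $M$ be a finite dimensional $E$-vector space. We call a \emph{linear} map $\Phi:\fb\to\End M$ \emph{admissible} if for every $w$ there is a decomposition $M=\bigoplus_{\lambda\in\Lambda}M^w_\lambda$ such that:
\begin{itemize}
\item[(i)] $\Phi(s)$ acts on $M_\lambda^w$ by $\la\lambda,\bar s\ra$ for all $s\in\ft_w$;
\item[(ii)] the subspaces $\bigoplus_{\la\lambda,h\ra\leq e}M^w_\lambda$ do not depend on $w$.
\end{itemize}
By Lemma \ref{Llin} (1), every $\Phi(b)$ then preserves the filtration in (ii), and acts on its graded pieces by $\la\lambda,\bar b\ra$. Hence for $v\in\fn$, all the weights $\gamma\in\Z^n$ of $\Phi(v)$ under $\ad\Phi(\ft_w)$ satisfy
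\begin{equation}\label{Eneg}
\la\gamma,h\ra<0.
\end{equation}

\begin{proposition}\label{Proot}
Let $\Phi$ be admissible and $w\in S_n$. If $v\in\fn$ is a root vector for $\ft_w$, then every weight of $\Phi(v)$ is a positive integer multiple of the root of $v$.
\end{proposition}
\begin{proof}
We may assume $w=1$. Choose a basis $\ell_c$ of each line $D_{[c]}\cap H^{c-1}$, and let $L_{ba}$ be the matrix unit sending $\ell_a$ to $\ell_b$. The root vectors are the $L_{ba}$ with $a<b$, of root $\epsilon_b-\epsilon_a$. Put $Z=\Phi(L_{ba})$, $J=[a-1]$ and $K=[b]$. We argue by induction on $b-a$.

By Lemma \ref{Llin} (1), $Z$ commutes with $\Phi(p_{[c]})$ for $c<a$ and for $c\geq b$. If $b=a+1$, its weights are therefore integer multiples of $\epsilon_b-\epsilon_a$, and the multiples are positive by (\ref{Eneg}).

Let $b>a+1$. For $a\leq i\leq b$ put
\[
P_i=p_{J\cup\{i\}}-p_J,\qquad P'_i=p_K-p_{K\setminus\{i\}}.
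\]
Identify $D_K/D_J$ with the span of $\ell_a,\dots,\ell_b$. Let $u_i$ be the image of $e_i$ there, scaled so that $\ell_a^*(u_i)=1$, and write $\ell_b=\sum\omega_iu_i$. Then $\omega_i\neq0$, $P_i=u_i\otimes\ell_a^*$ and $P_i'=\omega_i^{-1}\ell_b\otimes u_i^*$. Hence
\[
L_{ba}=\sum_i\omega_iP_i=\sum_i\omega_iP'_i.
\]
For $i\neq j$ the elements $P_i$ and $P'_j$ lie in a common $\ft_{w'}$, so their images under $\Phi$ commute. It follows that
\begin{equation}\label{Estar}
[\Phi(P_i),Z]=\omega_i[\Phi(P_i),\Phi(P_i')]=[Z,\Phi(P_i')].
\end{equation}
In particular $Z$ commutes with $\Phi(P_i+P_i')$.

Put $\deg\gamma=\gamma_a+\gamma_b$; this is the grading by $\ad\Phi(L_{aa}+L_{bb})$. For $a<c<b$, the induction hypothesis shows that $\Phi(L_{bc})$ has positive degrees and $\Phi(L_{ca})$ has negative degrees. The element $P_a+P_a'-L_{aa}-L_{bb}$ is a combination of $L_{ba}$ and of these $L_{bc}$. Looking at the lowest degree term of $[\Phi(P_a+P'_a),Z]=0$, we see that $Z$ has no component of negative degree. In the same way, $P_b+P'_b$ shows that $Z$ has no component of positive degree. So $Z$ has degree $0$.

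Now take $i=a+1$ in (\ref{Estar}). We have $P_a=L_{aa}$ and $P_{a+1}=P_a+L$, with $L$ a non-zero multiple of $L_{a+1,a}$. The operator $\Phi(P_a)$ commutes with $\Phi(P'_{a+1})$. The operator $\Phi(L)$ commutes with the $\Phi(P_j')$ for $j\geq a+2$, and these $P'_j$ span the same space as the $L_{bc}$ with $a+2\leq c\leq b$. Therefore
\[
[\Phi(L_{aa}),Z]+[\Phi(L),Z]\in E\cdot[\Phi(L_{a+1,a}),\Phi(L_{b,a+1})].
\]
The degree $0$ part of the left side is $[\Phi(L_{aa}),Z]$. By induction, the weights of degree $0$ on the right side are positive multiples of $\epsilon_b-\epsilon_a$. This proves the claim for the weights of $Z$ with $\gamma_a\neq0$.

Let $Z_0$ be the sum of the components of $Z$ with $\gamma_a=0$. It is nilpotent by (\ref{Eneg}). Let $\omega\neq0$ be the coefficient of $L_{ba}$ in $P_b$. Then $\Phi(P_b)$ is the sum of $\Phi(L_{aa})+\omega Z_0$ and of terms that lower the eigenvalues of $\Phi(L_{aa})$. As $P_b$ lies in some $\ft_{w'}$, the operator $\Phi(P_b)$ is diagonalizable, hence so is $\Phi(L_{aa})+\omega Z_0$. Since $Z_0$ commutes with $\Phi(L_{aa})$, we get $Z_0=0$.
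\end{proof}

\begin{corollary}\label{Cequiv}
Let $\Phi$ be admissible and $I\subset[n]$. For $v\in\fu_I$ we have $\Phi(v)=\sum_{a\geq1}\Phi^{(a)}(v)$, where $\Phi^{(a)}(v)$ has eigenvalue $-a$ under $\ad\Phi(p_I)$. For $s\in\fl_I$, the operator $\Phi(s)$ commutes with $\Phi(p_I)$, and
\[
[\Phi(s),\Phi^{(a)}(v)]=a\,\Phi^{(a)}([s,v]).
\]
\end{corollary}
\begin{proof}
By Lemma \ref{Llin} (1) and linearity, we may assume that $s$ and $p_I$ lie in the same $\ft_w$, and that $v$ is a root vector for $\ft_w$, of root $\gamma$. Then $\Phi^{(a)}(v)$ has weight $a\gamma$ by Proposition \ref{Proot}.
\end{proof}

\section{Families of $(\varphi,\Gamma)$-modules}

\subsection{Notation and preliminaries}
We write $\cR_A$ for the Robba ring over an affinoid algebra $A$, and use the same letter for a Galois representation and its $(\varphi,\Gamma)$-module. Let $z$ be the identity character of $\Q_p^\times$. The module $\cR_E(z^h\unr(q))$ is crystalline, with Hodge-Tate weight $h$ and Frobenius $q$. Crystalline $(\varphi,\Gamma)$-modules over $\cR_E$ are equivalent to filtered $\varphi$-modules \cite{Be2}.

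For a crystalline $W$ we have the dual exponential
\[
\exp^*:H^1(W)\longrightarrow H^1(\Gamma,D_{\mathrm{dif}}(W))\cong\Dcr(W),
\]
where the isomorphism is inverse to the cup product with the logarithm of the cyclotomic character \cite{Na1}. It is functorial, its kernel is $H^1_g(W)$, and its image lies in $\mathrm{Fil}^0$. We write $\log$ for the inverse of the Bloch-Kato exponential, when the latter is bijective.

For a first order deformation of $W$, let $\nu\in\End\Dcr(W)$ be the dual exponential of its class. It preserves the Hodge filtration. It also preserves any filtration of $W$ that extends to the deformation, and induces the operators $\nu$ of the graded pieces. Twisting the deformation by a character adds to $\nu$ the derivative of the weight of that character.

\subsection{One-parameter families}
Let $B$ be a small closed disc around $0$ with coordinate $\kappa$, and let $A=\mathcal O(B)$. We shrink $B$ freely. Define $\chi:\Q_p^\times\to A^\times$ by $\chi(p)=1$ and $\chi(u)=\exp(\kappa\log u)$ for $u\in\Z_p^\times$. Put
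\[
\cK=\{0\}\cup\{2(p-1)p^j: j\gg0\}\subset B.
\]
At $k\in\cK$, the character $\chi$ specializes to the $k$-th power of the cyclotomic character.

\begin{lemma}\label{Ltrans}
Let $F$ be a non-zero element of the fraction field of $A[Q]$. After shrinking $B$, the value of $F$ at $(\kappa,Q)=(k,p^k)$ is defined and non-zero for all $k\in\cK\setminus\{0\}$.
\end{lemma}
\begin{proof}
We may assume $F=F_0+F_1Q+\cdots\in A[Q]$ with $F_0\neq0$. At $k=2(p-1)p^j$, the valuation of $F_0(k)$ is $O(j)$, while the other terms have valuation at least $k-O(1)$.
\end{proof}

The next lemma is an elementary case of the results of Berger-Colmez \cite{BeCo}, stated for $(\varphi,\Gamma)$-modules.

\begin{lemma}\label{Lcrys}
Let $U$ be a triangulated $(\varphi,\Gamma)$-module over $\cR_A$ with parameters $z^{a_j}\unr(\alpha_j)$, where $a_j\in\Z$ and $\alpha_j\in A^\times$. Suppose $U_k$ is crystalline for all $k\in\cK$.

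(1) There is a free $A$-module $\cD$, filtered by direct summands, such that for every Artinian quotient $A'$ of $A$, the module $U\otimes A'$ is de Rham with $D_{\mathrm{dR}}(U\otimes A')=\cD\otimes A'$. For $c\in H^1(U)$, the $\exp^*(c_k)$ are the specializations of one element of $\cD$.

(2) If no $\alpha_i/\alpha_j$ takes the value $p$ at $0$, then $\cD$ has an automorphism $\phi$ such that $U[1/t]=\cD\otimes_A\cR_A[1/t]$.
\end{lemma}
\begin{proof}
(1) Let $\Delta=D^+_{\mathrm{dif},l}(U)$ for large $l$. It is free over $(A\otimes\Q_p(\mu_{p^l}))[[t]]$. The generator $\nabla$ of the Lie algebra of $\Gamma$ acts on $t^i\Delta/t^{i+1}\Delta$ with the constant eigenvalues $a_j+i$. Hence its generalized kernel $\Delta_0\subset\Delta[1/t]$ is a direct summand of $t^{-i}\Delta/t^i\Delta$ for large $i$. It is filtered by the direct summands $\Delta_0\cap t^i\Delta$, it generates $\Delta[1/t]$, and its formation is exact and commutes with base change. The operator $\nabla$ vanishes on $\Delta_0$ at all points of $\cK$, so it vanishes identically. After enlarging $l$, we take $\cD=\Delta_0^\Gamma$. Then $H^1(\Gamma,\Delta[1/t])=\cD$, which gives the last assertion.

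(2) The lattices generated by $\cD$ define Berger's modification $U'\subset U[1/t]$ (see \cite{Be1}). It is triangulated with parameters $\unr(\alpha_j)$, and $t^{-1}\nabla$ is a unipotent connection on it. Its horizontal sections over $\cR_A[\log\pi]$, where $\pi$ is the variable of the Robba ring, form a free $A$-module of full rank with trivial action of $\Gamma$. Frobenius has eigenvalues $\alpha_j$ on this module, so the monodromy operator vanishes by hypothesis. Thus the horizontal sections lie in $U'$, and they are identified with $\cD$.
\end{proof}

We call $U$ a \emph{crystalline family} if it satisfies the hypotheses of the lemma and the conclusion of (2). This notion is stable under direct sums and $\Hom$. For $e\in\Z$ and $k\in\cK$, we identify $\Dcr(U(\chi^e)_k)$ with $\cD_k$. Its Frobenius is then $p^{-ek}\phi_k$. Put
\[
\cE(q)=\frac{1-p^{-1}q^{-1}}{1-q}.
\]

\begin{proposition}\label{Prec}
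Let $U$ be a crystalline family such that neither $1$ nor $p^{-1}$ is an eigenvalue of $\phi_0$, and let $W=U(\chi^e)$. After shrinking $B$, we have $H^0(W)=H^2(W)=0$, and $H^1(W)$ is free and commutes with specialization.

(1) If $e<0$, there are an injective $A$-linear map $\cL:H^1(W)\to\cD$ and constants $C_k\neq0$ such that
\[
\exp^*(c_k)=C_k\,\cE(p^{-ek}\phi_k)\,\cL(c)_k\qquad(c\in H^1(W),\ k\in\cK).
\]
For $k\in\cK\setminus\{0\}$, the map $\exp^*$ is injective on $H^1(W_k)$.

(2) If $e>0$ and the Hodge-Tate weights of $W_0$ are positive, a formula of the same form holds for $\log(c_k)$.
\end{proposition}
\begin{proof}
A rank one module $\cR_E(\delta)$ has $H^0=H^2=0$ unless $\delta=z^{-i}$ or $\delta=z^{i+1}|z|$ with $i\geq0$. The first assertion follows by d\'evissage and the finiteness and base change theorem \cite[Thm.~4.4.3]{KPX}.

We use Perrin-Riou's reciprocity law \cite{PR}, in the form proved by Nakamura for all rank one modules (\cite[\S\S~4.1, 4.2.1]{Na2}). It states the following. On the open set of characters $\delta$ with $H^0=H^2=0$, the line $H^1(\cR(\delta))$ has an analytic basis $g_\delta$. For $\delta=z^h\unr(q)$ with $q\neq1,p^{-1}$, the element $\exp^*(g_\delta)$ (if $h\leq0$) or $\log(g_\delta)$ (if $h\geq1$) equals
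\begin{equation}\label{Erec}
C(h)\,\cE(q)\,t^{-h}e_\delta,
\end{equation}
where $e_\delta$ is the standard basis and $C(h)\neq0$ depends only on $h$.

For $h\in\Z$ let $W'=\cD\otimes_At^h\cR_A(\chi^e)\subset W[1/t]$. With $A'=A[S]/(\det(S-\phi))$ we have $W'=\cD\otimes_{A'}\cR_{A'}(z^h\chi^e\unr(S))$, so $d\mapsto d\otimes g$ defines a map $\cD\to H^1(W')$. For a fixed weight, (\ref{Erec}) is an identity of analytic functions of $q$. It therefore remains valid when $q$ is replaced by the operator $p^{-ek}\phi_k$. Taking $k=0$ and comparing ranks, we see that $\cD\to H^1(W')$ is an isomorphism near $0$. So the required formulas hold for $W'$.

In case (1), take $h\ll0$, so that $W\subset W'$, and let $\cL$ be the map $H^1(W)\to H^1(W')\cong\cD$. For $k\neq0$ the weights of $W_k$ are negative, so $\exp^*$ is injective by (\ref{Erec}) and d\'evissage. Hence $\cL$ is injective. In case (2), take $h\gg0$, so that $W'\subset W$. The exponentials of $W'_0$ and $W_0$ are bijective, so $H^1(W')\to H^1(W)$ is an isomorphism near $0$.
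\end{proof}

\subsection{Branches and the tangent map of a transfer}
Let $x$ be benign. Put $D=\Dcr(\rho_x)$, with a basis of Frobenius eigenvectors $e_i$ and the Hodge flag $H^\bullet$. Non-criticality means that this flag is in general position, so \S~\ref{Slin} applies.

We recall the construction of the branches. The subspace $H^1_g$ has codimension $n(n+1)/2$ in $H^1(\ad\rho_x)$. It is contained with codimension $n$ in the space of trianguline deformations of type $w$ (\cite[\S\S~2.3, 2.5]{BC}, \cite[\S~2.3.1]{Di}). Hence $\exp^*$ identifies $H^1/H^1_g$ with $\fb$, and the trianguline deformations of type $w$ form the preimage of $\ft_w$. Near the point given by $\rho_x$ and $w$, the trianguline variety is a smooth subspace of the smooth framed deformation space. Its completion classifies trianguline deformations, and it carries a triangulation (\cite[Thm.~2.6]{BHS1}, \cite[Thm.~A]{Bgd}). After framing $\rho$ near $x$, we let $X_{x,w}$ be its preimage in $X$. By (B2) this germ is smooth, and
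\[
T_xX_{x,w}=\nu_\rho^{-1}(\ft_w),\qquad \tau(\wt\delta)=\overline{\nu_\rho(\tau)}\quad\text{for }\tau\in T_xX_{x,w}.
\]
In particular $\wt\delta$ is smooth at $x$.

Let $\xi\in\Z^n$ be non-increasing. A \emph{ray} of direction $\xi$ is a map $(B,0)\to(X_{x,w},x)$ along which $\wt\delta=h+\kappa\xi$. Every $\tau\in T_xX_{x,w}$ above $\xi$ is tangent to a ray. At $k\in\cK$ the parameter of $\rho_k$ consists of crystalline characters with strictly decreasing weights, and no ratio of their Frobenius eigenvalues is $p$, by Lemma \ref{Ltrans}. So $\rho_k$ is crystalline (\cite[Prop.~2.3.4]{BC}).

From now on $V$ is a transfer of $\rho$. By (T1), $V_k$ is crystalline for $k\in\cK$ on any ray. We put $M=\Dcr(V_x)$ and $\Lambda=\{\lambda_1,\dots,\lambda_m\}$.

\begin{proposition}\label{PPhi}
Let $x$ be benign of regular weight. Then $\nu_V=\Phi\circ\nu_\rho$ for an admissible $\Phi:\fb\to\End M$. The subspaces $\bigoplus_{\la\lambda,h\ra\leq e}M^w_\lambda$ are steps of the Hodge filtration, and the subspaces $\bigoplus_{\la\lambda,h\ra\geq e}M^w_\lambda$ are $\varphi$-stable.
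\end{proposition}
\begin{proof}
Fix $w$, and group the triangulation in (T2) into blocks $V_\lambda$ according to the value of $\lambda_j$. By regularity, the Hodge-Tate weights of each block at $x$ exceed those of the later blocks. So the $\varphi$-stable flag of $M$ defined by the blocks is opposite to a coarsening of the Hodge filtration, and this coarsening does not depend on $w$. The two flags give a decomposition $M=\bigoplus M_\lambda^w$, which is stable under $\nu_V(T_xX_{x,w})$.

Let $\tau$ be tangent to a ray of direction $\xi$. By Lemma \ref{Lcrys} (1) applied to $V_\lambda(\chi^{-\la\lambda,\xi\ra})$, the operator $\nu_V(\tau)$ acts on $M^w_\lambda$ by $\la\lambda,\xi\ra$. Such $\tau$ span $T_xX_{x,w}$. Hence $\nu_V(\tau)$ acts on $M^w_\lambda$ by $\la\lambda,\overline{\nu_\rho(\tau)}\ra$ for all $\tau\in T_xX_{x,w}$. In particular $\nu_V$ vanishes on the kernel of $\nu_\rho$, and the proposition follows.
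\end{proof}

We write (G3)$_w$ for condition (G3) for a single $w$. The pairs $(\alpha_j,\lambda_j)$ in it are the diagonal entries of a simultaneous triangularization of $\varphi$ and $\Phi(\ft_w)$. So (G3)$_w$ does not depend on the chosen triangulation.

\section{Frobenius along parabolic rays}

In this section $n\geq3$, and $x$ is a benign point satisfying (G1), (G2) and (G3)$_w$ for a fixed $w$. We fix $1\leq i\leq n$, put $I=w[i]$, and fix a ray $B\to X_{x,w}$ of direction $\varpi_i$.

\subsection{The two families on a ray}\label{Sray}
By Lemma \ref{Lcrys} there is an exact sequence
\begin{equation}\label{Eext}
0\longrightarrow U_1(\chi)\longrightarrow\rho|_B\longrightarrow U_0\longrightarrow0
\end{equation}
with crystalline families $U_1$, $U_0$ of ranks $i$, $n-i$. Let $\cD_1$, $\cD_0$ be their modules, with Frobenius $\phi$. The $e_j$ extend to a basis of eigenvectors of $\cD_1\oplus\cD_0$. So $\cN=\Hom(\cD_1,\cD_0)$ has a basis $e_\beta=e_{lj}$, for $j\in I$ and $l\notin I$, with $\Ad(\phi)e_\beta=q_\beta e_\beta$ and $q_\beta(0)=\varphi_l/\varphi_j$.

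We next reorder the triangulation of $V|_B$. Suppose two consecutive parameters satisfy $\la\lambda_j,\varpi_i\ra<\la\lambda_{j+1},\varpi_i\ra$. By (G2) and (G3)$_w$, Proposition \ref{Prec} (1) applies to the class of the corresponding rank two subquotient. This class is crystalline at all $k\in\cK$, hence zero, and we can exchange the two parameters. After finitely many exchanges we get a decreasing filtration of $V|_B$ with
\[
\gr^eV|_B=U^e(\chi^e),
\]
where the $U^e$ are crystalline families by Lemma \ref{Lcrys} and (G2). Let $\cM=\bigoplus_e\cM^e$ be the sum of their modules, and $\psi$ its Frobenius. We give $\End V|_B$ the induced filtration $\End^{\geq e}$. By (G2) and (G3)$_w$, Proposition \ref{Prec} (1) applies to its graded pieces of negative degree.

Let $\cT$ be the free $A$-module of sections of the tangent bundle of $X$ along $B$. Each $\tau\in\cT$ has Kodaira-Spencer classes in $H^1(\End\rho|_B)$ and $H^1(\End V|_B)$. Projecting the first to $\Hom(U_1,U_0)(\chi^{-1})$ and applying Proposition \ref{Prec} (1), we get $\cL_\rho:\cT\to\cN$ with
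\begin{equation}\label{ELrho}
\nu_\rho(\tau)_k \bmod\fp_I=C_k\,\cE(p^k\Ad\phi_k)\,\cL_\rho(\tau)_k\qquad(k\in\cK).
\end{equation}
By (B2), $\cL_\rho$ is surjective near $0$. Let $\cT^0$ be its kernel, and choose $\tau_\beta\in\cT$ with $\cL_\rho(\tau_\beta)=e_\beta$. For $\tau\in\cT^0$, the class of $\tau$ comes from the endomorphisms that preserve (\ref{Eext}). By Lemma \ref{Lcrys} (1), the graded parts of the $\nu_\rho(\tau)_k$ are then the specializations of an element
\[
s(\tau)\in\End\cD_1\oplus\End\cD_0.
\]
By (B2) again, the $s(\tau)_0$ fill up $\fl_I$.

\begin{lemma}\label{Lbenign}
After shrinking $B$, every $k\in\cK$ is benign and satisfies \textup{(G1)}, \textup{(G2)} and \textup{(G3)}$_w$.
\end{lemma}
\begin{proof}
The weight $h+k\varpi_i$ is regular for large $k$. The Frobenius eigenvalues of $\rho_k$ and $V_k$ are values at $(k,p^k)$ of monomials in $A[Q^{\pm1}]$. The conditions on them are finitely many inequations which hold at $(0,1)$, so Lemma \ref{Ltrans} applies.

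The Hodge flag of $\Dcr(\rho_k)=\cD_{1,k}\oplus\cD_{0,k}$ is determined by the flags of $\cD_{1,k}$ and $\cD_{0,k}$, which vary analytically, and by its step $H^i$. The latter is the graph of $\pm\log(c_k):\cD_{0,k}\to\cD_{1,k}$, where $c$ is the class of (\ref{Eext}). Rescaling this map does not affect general position. By Proposition \ref{Prec} (2), general position is thus the non-vanishing at $(k,p^k)$ of finitely many rational functions, which are non-zero at $(0,1)$. Lemma \ref{Ltrans} gives (B1).

Finally, the image of $\nu_\rho$ at $k$ surjects onto $\fg/\fp_I$ by (\ref{ELrho}). It contains $\fl_I$, because the rank of $s$ does not drop near $0$. This gives (B2).
\end{proof}

Proposition \ref{PPhi} now provides admissible maps $\Phi_k$ for all $k\in\cK$, with $\Phi_0=\Phi$. The tangent vector of $B$ at $k$ is sent by $\nu_\rho$ to $p_I$. So $\Phi_k(p_I)$ preserves the filtration of $\Dcr(V_k)$ induced by that of $V|_B$, and acts on $\gr^e$ by $e$ (Lemma \ref{Lcrys} (1)). This $\varphi$-stable filtration is therefore the one by the eigenvalues of $\Phi_k(p_I)$. We call it the \emph{$I$-filtration}, and we use the eigenspaces to identify $\Dcr(V_k)$ with $\cM_k$ as a vector space.

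\subsection{The residue argument}

\begin{proposition}\label{Pdepth}
We have $\Phi=\Phi^{(1)}$ on $\fu_I$. In particular $\Phi(\fb)$ lowers the $I$-filtration by at most one step. The induced map
\[
G_I:\fg/\fp_I\longrightarrow\bigoplus_e\Hom(\gr^eM,\gr^{e-1}M)
\]
commutes with $\fl_I$ and with Frobenius. Moreover, there are finitely many elements of $\End\cM$ whose specializations span $\Phi_k(\fb)$ for every $k\in\cK$.
\end{proposition}
\begin{proof}
Let $\tau\in\cT^0$. By Corollary \ref{Cequiv}, $\nu_V(\tau)_k$ preserves the $I$-filtration for all $k\in\cK$. By Proposition \ref{Prec} and d\'evissage, $H^1(\End/\End^{\geq0})$ is free, and $\exp^*$ is injective on its fibres at $k\neq0$. So the class of $\tau$ in this module vanishes. As for $\rho$, it follows that the $\nu_V(\tau)_k$ are the specializations of an element $s'(\tau)\in\bigoplus_e\End\cM^e$. This proves everything when $i=n$, so assume $i<n$.

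Let $a\geq1$ be the least integer such that the classes of all the $\tau_\beta$ vanish in $H^1(\End/\End^{\geq-a})$. Then $a\leq N$. Modulo $\End^{>-a}$ these classes come from $H^1(\gr^{-a}\End)$, and the map $\cL$ of Proposition \ref{Prec} (1) sends them to elements
\[
Y_\beta\in\bigoplus_e\Hom(\cM^e,\cM^{e-a}).
\]
If $a>1$, some $Y_\beta$ is non-zero, by the minimality of $a$. Define a linear map $G(Q)$ on $\cN$, rational in $Q$, by
\[
G(Q)e_\beta=\cE(Qq_\beta)^{-1}\,\cE(Q^a\Ad\psi)\,Y_\beta .
\]
Compare Proposition \ref{Prec} (1) for $\nu_V(\tau_\beta)$ with (\ref{ELrho}). For $k\in\cK$, we find that $\Phi_k^{(a')}=0$ for $a'>a$, and that $\Phi_k^{(a)}$ is the value of $G$ at $(k,p^k)$ times a non-zero scalar. By Corollary \ref{Cequiv}, the equation
\begin{equation}\label{EG}
[s'(\tau),G(Q)v]=a\,G(Q)[s(\tau),v]\qquad(\tau\in\cT^0,\ v\in\cN)
\end{equation}
holds at $(k,p^k)$ for all $k\in\cK$. By Lemma \ref{Ltrans} it holds identically in $Q$.

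We now work over the fraction field of $A$. Fix $\beta$, and put $Q_0=(pq_\beta)^{-1}$. By (G2), $(pq_\beta)^a$ is not an eigenvalue of $\Ad\psi$, so $\cE(Q^a\Ad\psi)$ is regular at $Q_0$. The function $\cE(Qq_\beta)^{-1}$ has a simple pole at $Q_0$. For $\beta'\neq\beta$, the function $\cE(Qq_{\beta'})^{-1}$ is regular there, by (G1). Let $R$ be the residue of $G$ at $Q_0$. Its kernel contains $e_{\beta'}$ for all $\beta'\neq\beta$, and such a $\beta'$ exists because $i(n-i)\geq2$. By (\ref{EG}), the kernel is stable under $s(\cT^0)$. By Lemma \ref{Llin} (3), $e_{\beta'}$ generates $\cN$ under $s(\cT^0)$ at $\kappa=0$, hence generically. Therefore $R=0$.

This means $\cE(Q_0^a\Ad\psi)Y_\beta=0$, that is,
\[
\Ad(\psi)Y_\beta=p^{a-1}q_\beta^a\,Y_\beta .
\]
If $a>1$, condition (G2) forces $Y_\beta=0$ for every $\beta$, a contradiction. So $a=1$, $\Ad(\psi)Y_\beta=q_\beta Y_\beta$, and $G(Q)e_\beta=Y_\beta$. Specializing at $k=0$ shows that $G_I$ commutes with Frobenius. It commutes with $\fl_I$ by Corollary \ref{Cequiv}. Finally, $\Phi_k(\fb)$ is spanned by the specializations of the $s'(\tau)$ and the $Y_\beta$.
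\end{proof}

\begin{corollary}\label{CLie}
The map $\Phi:\fb\to\End M$ is a homomorphism of Lie algebras.
\end{corollary}
\begin{proof}
Proposition \ref{Pdepth} applies to $I=w[i]$ for every $i$. It gives $[\Phi(s),\Phi(v)]=\Phi([s,v])$ for $s\in\fl_I$ and $v\in\fu_I$. We have $\ft_w\subset\fl_I$. The root vector of root $\epsilon_b-\epsilon_a$ lies in $\fu_I$ if $a\leq i<b$, and in $\fl_I$ otherwise. So for two different roots there is an $i$ that puts one in $\fu_I$ and the other in $\fl_I$. As $\Phi(\ft_w)$ is commutative, this covers all brackets.
\end{proof}

\section{The homomorphism of dual groups}

\subsection{Construction}
\begin{proof}[Proof of Theorem \ref{Tstructure}]
Let $M=\bigoplus_\alpha M_\alpha$ be the decomposition into generalized eigenspaces of Frobenius. As $x$ is general, Proposition \ref{Pdepth} applies to every non-empty $I\subset[n]$. By (G3), each $\alpha$ occurs in only one graded piece of the $I$-filtration; let $d_\alpha(I)$ be its degree. Put
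\[
\sigma(\alpha)=\sum_Id_\alpha(I),\qquad \theta_{lj}(I)=\mathbf 1_{l\in I}-\mathbf 1_{j\in I}.
\]
Note that $\sum_I\theta_{lj}(I)=0$.

\emph{Step 1: the filtration.} Let $\Phi_{\alpha'\alpha}:\fb\to\Hom(M_\alpha,M_{\alpha'})$ be a block of $\Phi$, and put $g=d_{\alpha'}-d_\alpha$. Since $\Phi(p_I)$ preserves the $I$-filtration and acts on $\gr^e$ by $e$, we have $\Phi_{\alpha\alpha}(p_I)=d_\alpha(I)$, and
\begin{equation}\label{Eraise}
\alpha\neq\alpha',\quad \Phi_{\alpha'\alpha}(p_I)\neq0\quad\Longrightarrow\quad g(I)\geq1 .
\end{equation}
Suppose $\alpha\neq\alpha'$ and $\Phi_{\alpha'\alpha}\neq0$. If $g\geq0$ everywhere, then $\sigma(\alpha')>\sigma(\alpha)$ by (\ref{Eraise}), since the $p_I$ span $\fb$.

Otherwise let $I$ be any set with $g(I)<0$. By Proposition \ref{Pdepth}, $g(I)=-1$ and $\Phi_{\alpha'\alpha}$ factors through a Frobenius equivariant map on $\fg/\fp_I$. By (G1) there is a unique pair $(l,j)$ with $\alpha'/\alpha=\varphi_l/\varphi_j$. We deduce that $j\in I$, $l\notin I$, and that $\Phi_{\alpha'\alpha}(b)$ is $b_{lj}$ times a fixed non-zero map. By Lemma \ref{Llin} (2) and (\ref{Eraise}), $g(J)\geq1$ whenever $l\in J$ and $j\notin J$. Altogether $g\geq\theta_{lj}$. So $\sigma(\alpha')\geq\sigma(\alpha)$, with equality only if $g=\theta_{lj}$.

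The subspaces $\bigoplus_{\sigma(\alpha)\geq e}M_\alpha$ are therefore stable under $\varphi$ and $\Phi(\fb)$. We identify the associated graded space with $M$. The map $\Phi^0$ induced on it has the form
\[
\Phi^0(b)=d(b)+\sum_{l\neq j}b_{lj}\Theta_{lj}.
\]
Here $d(b)$ is a scalar on each $M_\alpha$, and $d(p_I)=d_\alpha(I)$ there. The operator $\Theta_{lj}$ shifts the function $d_\alpha$ by $\theta_{lj}$, and
\begin{equation}\label{EFrob}
\varphi\,\Theta_{lj}\,\varphi^{-1}=(\varphi_l/\varphi_j)\,\Theta_{lj}.
\end{equation}

\emph{Step 2: the Steinberg relations.} Let $(l,j)$ and $(u,v)$ be pairs of distinct indices with $\{u,v\}\neq\{l,j\}$. Choose $I$ with $j\in I$ and $l\notin I$, containing both or neither of $u,v$. The part of $G_I$ that preserves $\sigma$ is the map $\Theta:e_{l'j'}\mapsto\Theta_{l'j'}$. For $s\in\fl_I$, the equivariance of $G_I$ gives
\[
\Big[d(s)+\sum s_{u'v'}\Theta_{u'v'},\ \Theta_{lj}\Big]=\Theta\big([s,e_{lj}]\bmod\fp_I\big),
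\]
where the sum is over the $u'\neq v'$ lying both in $I$ or both outside $I$. We take the components that shift $d_\alpha$ by $\theta_{uv}+\theta_{lj}$, and obtain
\[
s_{uv}[\Theta_{uv},\Theta_{lj}]=s_{uv}\,\Theta([e_{uv},e_{lj}]).
\]
By Lemma \ref{Llin} (2) we can arrange $s_{uv}\neq0$, by taking $s=p_{\{u\}}$ if $u\in I$ and $s=p_{I\cup\{u\}}$ otherwise. So the $\Theta_{lj}$ satisfy the commutation relations of the $e_{lj}$ for all pairs of non-opposite roots.

Since $n\geq3$, these relations define $\mathfrak{sl}_n$. Indeed, the Jacobi identity shows that $[\Theta_{lj},\Theta_{jl}]$ acts on $\Theta_{uv}$ by the expected scalar when $\{u,v\}\neq\{l,j\}$. The remaining cases follow by writing $\Theta_{lj}$ and $\Theta_{jl}$ as commutators, and then Serre's relations hold. We obtain an action of $\mathfrak{sl}_n$ on $M$. We extend it on each isotypic component to an algebraic representation $r$ of $\GL(D)$, so that $dr(e_{lj})=\Theta_{lj}$.

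\emph{Step 3: the graded pieces.} Let $\varphi_D$ and $\varphi_M$ be the Frobenius of $D$ and of $M$. By (\ref{EFrob}), the operator $u=r(\varphi_D)^{-1}\varphi_M$ commutes with $r$. We also have $[d(b),\Theta_{lj}]=(b_{ll}-b_{jj})\Theta_{lj}$, as one checks for $b=p_I$. Hence
\[
\mu(b):=\Phi^0(b)-dr(b)=d(b)-dr\Big(\sum_l b_{ll}e_{ll}\Big)
\]
commutes with $r$. It follows that the $d(b)$, the operator $\varphi_M$ and the diagonal torus commute with each other. So $u$ and the $\mu(b)$ commute with each other, and have eigenvalues in $E$. We triangularize them on the multiplicity spaces of $r$. This refines the filtration to one on whose graded pieces $r$ is irreducible, and $u$ and $\mu$ are scalar.

Consider such a piece. Taking traces shows that $\mu(\fn)=0$. Comparing the weights of $\ft_w$ then shows that $\mu(b)=\la\mu,\bar b\ra$ with $\mu\in\Z^n$. The Hodge filtration is stable under $\Phi(\fb)$, hence under $dr(\fb)$. Let $s\in\ft_w$ satisfy $\bar s=h$. The Hodge filtration of $r(\rho_x)$ is the filtration by the eigenvalues of $dr(s)$. By Proposition \ref{PPhi}, the filtration by the eigenvalues of $\Phi(s)=dr(s)+\la\mu,h\ra$ consists of steps of the Hodge filtration of the piece. If all $c_j$ vanish, these eigenvalues are exactly the Hodge-Tate weights. The piece is then the twist of $\Dcr(r(\rho_x))$ by the character $z^{\la\mu,h\ra}\unr(u)$.
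\end{proof}

\subsection{Primitive transfers}
Let $V$ be primitive at a general point $x$. The filtration of Theorem \ref{Tstructure} then has one piece, which gives $r$ and $\mu$. This is Theorem \ref{Tmain} (1). The $\lambda_j$ determine $r$ up to a power of the determinant, since the barycentre of the weights of $r$ is central. Let $\cZ$ be the set of general points at which $V$ is primitive. The same $r$ thus serves for all points of $\cZ$.

\begin{lemma}\label{Lprop}
Let $x\in\cZ$, and let $B\to X_{x,w}$ be a ray of direction $\varpi_i$. After shrinking $B$, every $k\in\cK$ lies in $\cZ$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lbenign} and Corollary \ref{CLie}, $\Phi_k$ makes $M_k=\Dcr(V_k)$ a module over the Borel subalgebra $\fb$ at $k$. Its $\ft_w$-weights are the $\lambda_j$, that is, those of $r\otimes\mu$.

The first step of the triangulation of $V$ on $X_{x,w}$ corresponds to the highest weight $\lambda_1$, so it is not moved by the reordering in \S~\ref{Sray}. It gives an element $v\in\cM$ such that $v_k$ has weight $\lambda_1$ for all $k\in\cK$. The vector $v_0$ generates $M_0\cong r\otimes\mu$ under $\fb$. By the last assertion of Proposition \ref{Pdepth}, $v_k$ generates $M_k$ for $k$ near $0$. As a $\fb$-module, $r\otimes\mu$ is presented by a generator of weight $\lambda_1$ and the vanishing on it of suitable powers of the simple root vectors (\cite[\S~21.4]{Hu}). These powers kill $v_k$, because the resulting weights do not occur in $M_k$. Comparing dimensions, we get $M_k\cong r\otimes\mu$ as $\fb$-modules.

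Using this isomorphism, let $M_k=\bigoplus_\gamma M_{k,\gamma}$ be the weight decomposition of $r$ under the torus $T$ that is diagonal in the basis $(e_j)$. For $w'\in S_n$, let $h^{w'}$ be the diagonal matrix with entry $h_c$ in position $w'(c)$. It is conjugate to the element $s\in\ft_{w'}$ with $\bar s=h$ under the unipotent group of the flag $(D_{w'[c]})_c$. So the two elements define the same decreasing filtration of $r$. By Proposition \ref{PPhi}, the subspaces
\[
\bigoplus_{\la\gamma'-\gamma,\,h^{w'}\ra\geq0}M_{k,\gamma'}
\]
are therefore $\varphi$-stable. We have $\sum_{w'}\la\gamma'-\gamma,h^{w'}\ra=0$, and all the terms vanish only if $\gamma'=\gamma$. So the intersection of these subspaces over $w'$ is $M_{k,\gamma}$, which is thus $\varphi$-stable.

For any $w'$, condition (G3)$_{w'}$ now says that the $M_{k,\gamma}$ have no Frobenius eigenvalue in common. It holds for $w$, hence for all $w'$, and $k$ is general. It also follows that every $\varphi$-stable subspace of $M_k$ is $T$-stable. If such a subspace is $\fb$-stable, its stabilizer in $\fg$ contains every $e_{lj}$, by Lemma \ref{Llin} (2). As $r$ is irreducible, $V$ is primitive at $k$.
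\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
For (2) it remains to show that $\cZ$ is Zariski dense. We follow the argument of \cite{Ch2}. Let $Y$ be the reduced Zariski closure of $\cZ$, and choose $y\in\cZ$ at which $Y$ is smooth. By Lemma \ref{Lprop}, $Y$ contains every ray through $y$ whose direction is one of the $\varpi_i$. So $T_yY$ contains $\nu_\rho^{-1}(p_I)$ for all non-empty $I$. These sets span $T_yX$ by Lemma \ref{Llin} (1). As $X$ is smooth and connected, $Y=X$.

Suppose all $c_j$ vanish. By Theorem \ref{Tstructure}, $V_y\cong r(\rho_y)\otimes\eta_y$ for $y\in\cZ$, where $\eta_y$ is a character of $\Q_p^\times$. Let $\widetilde X\to X$ be the finite \'etale space of characters $\eta$ with $\eta^m=\det V/\det r(\rho)$. Its universal character is a Galois character, because its $m$-th power is. The equation $\tr V=\eta\cdot\tr r(\rho)$ defines a Zariski closed subset of $\widetilde X$. Its image in $X$ is closed and contains $\cZ$, so it is $X$. Hence this subset contains a connected component of $\widetilde X$, which is the cover required in (3).
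\end{proof}

\begin{proof}[Proof of Corollary \ref{Cmain}]
In (1), the Frobenius is $u\,r(\varphi)$, so all weights of $r$ have multiplicity one. The irreducible representations of $\GL_n$ with this property are those listed (\cite[\S~4.6]{Ho}). For (2), an irreducible representation of dimension greater than one has two weights that differ by a root, while no two of the $d\epsilon_j$ do.

In (3), $\Phi(\fb)$ is the full stabilizer of the Hodge flag of $V_x$. Its stable subspaces are the steps of that flag, and by non-criticality no proper non-zero step is $\varphi$-stable. So $V$ is primitive at $x$. As $m\geq2$, the map $dr$ is injective on $\mathfrak{sl}_n$. It sends $\fn=[\fb,\fb]$ onto the derived algebra of a Borel subalgebra of $\mathfrak{gl}_m$. Hence $n(n-1)=m(m-1)$, so $m=n$, and the claim follows.
\end{proof}

\subsection{The global setting}\label{Sglobal}
Let $F$ be an imaginary quadratic field in which $p=v\bar v$ splits. Let $\pi$ be a regular algebraic, conjugate self-dual, cuspidal automorphic representation of $\GL_n(\mathbb A_F)$, with $n\geq3$, and let $\rho_\pi$ be its Galois representation over a sufficiently large $E$. Let $S$ be a finite set of primes containing $p$ and those at which $F$ or $\pi$ ramifies. Let $x$ be the point defined by $\rho_\pi$ on the rigid space of conjugate self-dual pseudo-representations of $\Gal_F$ unramified outside $S$.

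\begin{corollary}
Suppose that $\rho_\pi(\Gal_{F(\mu_{p^\infty})})$ is enormous in the sense of \cite{NT}, and that $\rho_\pi|_{\Gal_{F_v}}$ satisfies \textup{(B1)}. Then $x$ has a smooth connected neighbourhood $X$ carrying a universal representation, and $x$ is benign for its restriction $\rho$ to $\Gal_{F_v}$. Theorems \ref{Tmain} and \ref{Tstructure} therefore apply to the transfers of $\rho$. In particular, if such a transfer $V$ is primitive at $x$ and $x$ is general, the Frobenius of $V_x$ is, up to a scalar, the image of the Satake parameter of $\pi_v$ under an irreducible representation of $\GL_n$.
\end{corollary}
\begin{proof}
The representation $\rho_\pi$ is absolutely irreducible, so a universal representation exists near $x$. Extend $\ad\rho_\pi$ to $\Gal_\Q$ using the polarization. The tangent space at $x$ is $H^1(\Gal_{\Q,S},\ad\rho_\pi)$, and the obstructions lie in $H^2$. The sign theorem of \cite{BC2} and the Euler characteristic formula give $\dim H^1-\dim H^2=n(n+1)/2$.

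At primes $\ell\neq p$ all local classes lie in $H^1_f$, by purity \cite{Ca}. At $p$ we have $H^1_f=H^1_g$, by (B1). So the kernel of the map in (B2) is the Bloch-Kato Selmer group $H^1_f(\Q,\ad\rho_\pi)$, which vanishes by \cite[Thm.~A]{NT}. The target of that map has dimension $n(n+1)/2$. Hence $H^2=0$, and the map is bijective.
\end{proof}

\end{document}
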